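\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\He}{Hess}

\title{A short proof of sharp spectral gap asymptotics\\ for hierarchical spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauerschmidt and Bodineau on the spectral gap of the Glauber dynamics of the $4$-dimensional hierarchical $n$-component $|\varphi|^4$ model. The Lee--Yang property reduces the control of the renormalised potential, at all values of the field, to differential equations for three of its Taylor coefficients. No separate analysis of small and large fields is needed. The proof also determines the exponent of the logarithmic correction and the order of the gap at the critical point. The same approach recovers their results for the hierarchical Sine-Gordon and Discrete Gaussian models, without the smallness assumptions.
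\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Glauber dynamics of a spin system slows down near a critical point, and its relaxation time is expected to diverge with universal exponents. Hierarchical models are among the few examples for which this has been proved. Bauerschmidt and Bodineau \cite{BB20} showed that the spectral gap of the $4$-dimensional hierarchical $|\varphi|^4$ model vanishes like the distance to the critical point, up to an undetermined power of its logarithm. They also found the order of the gap for the hierarchical Sine-Gordon and Discrete Gaussian models in the rough phase.

Their proof for the $|\varphi|^4$ model has three parts. The first is a recursion for Brascamp--Lieb inequalities, derived from the Helffer--Sj\"ostrand representation. The second controls the renormalised potential at small fields, using the flow and the remainder estimates constructed in \cite{BBS}. The third is an induction that propagates convexity at large fields. The first part was later replaced by a multiscale Bakry--\'Emery criterion \cite[Example~2.7]{BB21}, which also gives a log-Sobolev inequality but takes the other two parts as input. For scalar spins, correlation inequalities give a log-Sobolev inequality up to the critical point \cite{BD}, though not with the correct order.

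The purpose of this paper is to replace all three parts by a short direct argument. The gap is first bounded in terms of a diffusion for a single spin. The Lee--Yang property then shows that the Hessian of the renormalised potential is smallest at the origin, and it closes the equations for the first three Taylor coefficients there. An explicit supermartingale finishes the proof. The only result we take from the renormalisation group literature is the equilibrium formula \eqref{e:chi} for the susceptibility, which is also an input in \cite{BB20}.

The tools have a history. The diffusion is the stochastic representation of the Polchinski semigroup \cite{BB21,BBD}. For functional inequalities obtained from the derivative of a stochastic flow see \cite{CFG,MS}, and for matrix weights in place of uniform convexity see \cite{ABJ}. The preservation of real zeros that we use is a case of results of Kozitsky and Wo\l owski \cite{KW}; we include its proof. Bounds on Taylor coefficients from Lee--Yang zeros go back to Newman \cite{New}, and were applied to hierarchical flows in \cite{HHW,Wat}. For scalar spins, minimality of the Hessian at the origin also follows from the GHS inequality \cite{EMN}, and it was used in this way for the hierarchical sinh-Gordon model in \cite{ABHZ}. Our contribution is to combine these tools so that the large field problem disappears, and to find the supermartingale that gives the sharp exponent.

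After stating the results, we prove the spectral gap criterion in Section~\ref{sec:criterion}. It is applied to the $|\varphi|^4$ model in Section~\ref{sec:phi4} and to the other two models in Section~\ref{sec:sg}.

\subsection{Spectral gap}

For a finite set $\Lambda$, a coupling matrix $M$ acting on each component, and a potential $V:\R^n\to\R$, let
\begin{equation}
\mu(d\varphi)\propto \exp\Big(-\tfrac12(\varphi,M\varphi)-\sum_{x\in\Lambda}V(\varphi_x)\Big)\,d\varphi,
\qquad \varphi\in\R^{n\Lambda}.
\end{equation}
The spectral gap $\gamma(\mu)$ of the Glauber (Langevin) dynamics is the best constant in the inequality $\gamma(\mu)\var_\mu(F)\le\E_\mu|\nabla F|^2$. By density, it suffices to prove this inequality for smooth $F$ with $F$ and $\nabla F$ bounded. Set
\begin{equation}
z(\varphi)=|\Lambda|^{-1/2}\sum_{x}\varphi_x\in\R^n .
\end{equation}
The variance of the first component $z^1$ is the susceptibility, and the test function $z^1$ shows that the gap is at most its inverse.

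We use two standard facts \cite{BGL}. If $S-\frac12\lambda|\cdot|^2$ is convex, the measure with density proportional to $e^{-S}$ has gap at least $\lambda$ (Bakry--\'Emery). Adding a function of oscillation $b$ to $S$ changes the gap by at most a factor $e^b$ (Holley--Stroock).

Matrix inequalities are meant as quadratic forms, scalars are identified with multiples of the identity, and $a\asymp b$ means $ca\le b\le Ca$ with positive constants $c,C$.

\subsection{Hierarchical Laplacian}

Fix an integer $L\ge2$ and let $\Lambda=\Lambda_N\subset\Z^d$ be a cube of side $L^N$. For $0\le j\le N$, partition it into cubes of side $L^j$, called $j$-blocks. Let $\cX_j$ be the space of fields that are constant on $j$-blocks, and $Q_j$ the orthogonal projection onto $\cX_j$. As in \cite{BBS,BB20},
\begin{equation}
-\Delta_H=\sum_{j=1}^N L^{-2(j-1)}(Q_{j-1}-Q_j).
\end{equation}
We write $\gamma_N$ and $\chi_N$ for the gap and the susceptibility on $\Lambda_N$, so that $\gamma_N\le1/\chi_N$.

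\subsection{Models and results}

\subsubsection{The $|\varphi|^4$ model}

Here $d=4$, $n\ge1$, $M=-\Delta_H$ and $V(y)=\frac14g|y|^4+\frac12\nu|y|^2$. Put $\hat\gamma=(n+2)/(n+8)$. The critical point is identified by the following equilibrium result \cite[Theorem~4.2.1]{BBS}; see also \cite[Theorem~1.1]{MPS}. For $L$ large and $g>0$ small there is $\nu_c\in\R$ such that $\chi(\nu)=\lim_N\chi_N(\nu)$ exists in $(0,\infty)$ for every $\nu>\nu_c$, and, for some $A_g>0$,
\begin{equation}\label{e:chi}
\chi(\nu_c+t)\sim A_g\,t^{-1}(-\log t)^{\hat\gamma}\qquad(t\downarrow0).
\end{equation}

\begin{theorem}\label{thm:phi4}
Let $L$ be large and $g>0$ small. Then $\nu_c=-(n+2)(1+L^{-2})g+O(g^2)$, and there are $t_0>0$ and $N_0$ such that, for $0\le t\le t_0$ and $N\ge N_0$,
\begin{equation}\label{e:main}
\gamma_N(\nu_c+t)\asymp t(-\log t)^{-\hat\gamma}+L^{-2N}N^{-1/2}.
\end{equation}
The constants depend only on $n,L,g$, and the first term is read as $0$ when $t=0$.
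\end{theorem}

For comparison, \cite[Theorem~1.1]{BB20} states that, for some $\delta\ge1$ and $cL^{-2N}\le t\le t_0$,
\begin{equation}\label{e:BB}
c_1t(-\log t)^{-\delta\hat\gamma}\le\gamma_N(\nu_c+t)\le c_2t(-\log t)^{-\hat\gamma}.
\end{equation}
Theorem~\ref{thm:phi4} gives the lower bound with the optimal value $\delta=1$. It gives the upper bound whenever $t\ge cL^{-2N}N^{\hat\gamma-1/2}$, which for $n\le4$ includes the whole range in \eqref{e:BB}.

For $n\ge5$, this restriction on the upper bound is necessary. By \eqref{e:main}, at $t=cL^{-2N}$ the gap exceeds the right-hand side of \eqref{e:BB} by a factor of order $N^{\hat\gamma-1/2}$, so the range printed in \cite{BB20} needs this small correction. The excluded values of $t$ lie in the finite-size critical window of \cite{MPS}. The argument for the upper bound in \cite{BB20} uses $L^{2N}/\chi\to\infty$, a regime contained in the corrected range.

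\subsubsection{The Sine-Gordon model}

Here $d=2$, $n=1$, $M=\beta(-\Delta_H+L^{-2N}Q_N)$, and $V$ is $2\pi$-periodic. Set $\sigma=1-L^{-2}$ and $\vartheta=L^2e^{-\sigma/(2\beta)}$. Then $\vartheta<1$ exactly when $\beta<\sigma/(4\log L)$.

\begin{theorem}\label{thm:sg}
Let $0<\beta<\sigma/(4\log L)$ and $V\in C^2$. For large $N$, with constants depending on $L,\beta,V$,
\begin{equation}\label{e:sg}
cL^{-2N}\le\gamma_N\le\beta L^{-2N}(1+O(\vartheta^N)).
\end{equation}
\end{theorem}

Since $\beta<1$, this contains \cite[Theorem~1.2]{BB20}, where $V$ is assumed small. At equilibrium, flows of this kind have been analysed without smallness in \cite{GM} (for $L\downarrow1$) and in \cite{BH}.

\subsubsection{The Discrete Gaussian model}

With the same $M$, this is the measure $\mu(\varphi)\propto e^{-\frac12(\varphi,M\varphi)}$ on $(2\pi\Z)^\Lambda$. In the definition of its gap, $\E_\mu|\nabla F|^2$ is replaced by
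\begin{equation}
\mathbb D(F)=\frac1{2(2\pi)^2}\sum_{x}\sum_{\pm}\E_\mu\big(F(\varphi\pm2\pi1_x)-F(\varphi)\big)^2 .
\end{equation}

\begin{theorem}\label{thm:dg}
The bounds \eqref{e:sg} hold for the Discrete Gaussian model for all $0<\beta<\sigma/(4\log L)$.
\end{theorem}

This contains \cite[Theorem~1.3]{BB20}, where $\beta$ is assumed small.

\section{Spectral gap from a single-spin diffusion}\label{sec:criterion}

This section applies to the two continuous models, with $\beta=1$ for the $|\varphi|^4$ model.

\subsection{Renormalised potential}

Let $\tau_{-1}=0$ and $\tau_j=L^{2j}/\beta$ for $j\ge0$. For $\tau\in(\tau_{j-1},\tau_j]$, set $j(\tau)=j$ and $\kappa=\kappa_\tau=L^{-dj}$. Starting from $v_0=V$, define $v_\tau:\R^n\to\R$ on this interval by
\begin{equation}\label{e:v}
e^{-v_\tau(y)/\kappa}=\E\exp\Big(-v_{\tau_{j-1}}\big(y+\sqrt{\kappa(\tau-\tau_{j-1})}\,\xi\big)/\kappa\Big),
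\end{equation}
where $\xi$ is a standard Gaussian vector. The function $v_\tau$ does not depend on $N$ and is continuous in $\tau$. Between the times $\tau_j$, the heat equation for $e^{-v/\kappa}$ becomes the Polchinski equation
\begin{equation}\label{e:pde}
\partial_\tau v=\tfrac12\kappa\Delta v-\tfrac12|\nabla v|^2 .
\end{equation}

For $0<\tau\le\tau_N$, let
\[
V_\tau(\varphi)=\sum_xv_\tau(\varphi_x),\qquad
C_\tau=\int_0^\tau Q_{j(r)}\,dr=\min\{M^{-1},\tau\}.
\]
The last equality is checked on each eigenspace of $M$, with $1/0=\infty$. A $j$-block has $1/\kappa$ sites, and a Gaussian field with covariance $Q_j$ has independent values of variance $\kappa$ on these blocks. Iterating \eqref{e:v} therefore gives
\begin{equation}\label{e:semigroup}
e^{-V_\tau(\psi)}=\E_{C_\tau-C_r}\,e^{-V_r(\psi+\zeta)}\qquad(0\le r\le\tau,\ \psi\in\cX_{j(\tau)}),
\end{equation}
where $\E_C$ is the expectation over a centred Gaussian field $\zeta$ with covariance $C$.

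\subsection{Renormalised measure}

For $\psi\in\cX_{j(\tau)}$, the fluctuation measure is
\[
\mu_\tau^\psi(d\varphi)\propto\exp\Big(-\tfrac12\big(\varphi-\psi,C_\tau^{-1}(\varphi-\psi)\big)-V_0(\varphi)\Big)d\varphi .
\]
Its normalising constant is proportional to $e^{-V_\tau(\psi)}$. Take $\psi$ equal to a constant $y$ and differentiate twice in $y$. Since $C_\tau\psi=\tau\psi$, the covariance matrix of $z$ is
\begin{equation}\label{e:cov}
\cov_{\mu_\tau^y}(z)=\tau\big(1-\tau\He v_\tau(y)\big).
\end{equation}

For $0<T\le\tau_N$, let $\cE_T\subset\cX_{j(T)}$ be the span of the eigenspaces of $M$ with eigenvalue less than $1/T$. On $\cE_T$, set $M_T=M(1-TM)^{-1}\ge0$ and
\[
\mu_T(d\psi)\propto e^{-\frac12(\psi,M_T\psi)-V_T(\psi)}\,d\psi .
\]
On each eigenspace in $\cE_T$, convolving $e^{-\frac12(\psi,M_T\psi)}$ with a Gaussian of variance $T$ gives a multiple of $e^{-\frac12(\varphi,M\varphi)}$. On the other eigenspaces, $C_T^{-1}=M$. Hence
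\begin{equation}\label{e:mix}
\mu=\int\mu_T^\psi\,\mu_T(d\psi).
\end{equation}
If $\cE_T=\{0\}$, we set $\gamma(\mu_T)=\infty$.

\subsection{The criterion}

Assume that $\He v_\tau(y)$ is continuous and bounded below on $[0,T]\times\R^n$. For $\tau\le T$ and $y\in\R^n$, consider on $0\le r\le\tau$ the equations
\begin{equation}\label{e:sde}
dY_r=-\nabla v_{\tau-r}(Y_r)\,dr+\sqrt{\kappa_{\tau-r}}\,dB_r,
\qquad
dW_r=-\He v_{\tau-r}(Y_r)\,W_r\,dr,
\end{equation}
with $Y_0=y$, $W_0=1$, and $B$ a Brownian motion in $\R^n$. The lower bound on the Hessian ensures that the solution is unique and does not explode, and that $W_r=\partial Y_r/\partial y$ is bounded.

\begin{proposition}\label{prop:criterion}
Let $0<T\le\tau_N$. If $\E[W_\tau^\top W_\tau]\le A$ for all $\tau\le T$ and $y\in\R^n$, then
\[
1/\gamma(\mu)\le A\big(T+1/\gamma(\mu_T)\big).
\]
\end{proposition}

\begin{proof}
Let $\mathbf B$ be a Brownian motion in $\R^{n\Lambda}$. For any $\psi\in\R^{n\Lambda}$, solve
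\[
d\Phi_r=-\nabla V_{\tau-r}(\Phi_r)\,dr+Q_{j(\tau-r)}\,d\mathbf B_r,\qquad\Phi_0=\psi,
\]
and put $F_\tau(\psi)=\E_\psi F(\Phi_\tau)$. The coordinate of $\Phi$ at site $x$ is a copy of $Y$, and depends on $\psi$ only through $\psi_x$. Thus $\nabla_xF_\tau(\psi)=\E_\psi[W_{\tau,x}^\top\nabla_xF(\Phi_\tau)]$, where $W_{\tau,x}$ is the corresponding copy of $W_\tau$. Pair this with a unit vector, apply the Cauchy--Schwarz inequality, and sum over $x$:
\begin{equation}\label{e:grad}
|\nabla F_\tau(\psi)|^2\le A\,\E_\psi|\nabla F(\Phi_\tau)|^2 .
\end{equation}

Now let $\psi\in\cX_{j(\tau)}$ and $\Gamma_r=\psi+\int_0^rQ_{j(\tau-r')}\,d\mathbf B_{r'}$. By \eqref{e:semigroup}, $e^{V_\tau(\psi)-V_{\tau-r}(\Gamma_r)}$ is a martingale of mean one. By Girsanov's theorem, weighting by it gives $\Gamma$ the drift $-Q_{j(\tau-r)}\nabla V_{\tau-r}(\Gamma_r)$. The projection can be dropped because $\Gamma_r$ is constant on blocks. The weighted process therefore has the law of $\Phi$. In particular $\Phi_\tau$ has law $\mu_\tau^\psi$, and $F_\tau$ is smooth on $\cX_{j(\tau)}$.

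Take $\tau=T$. It\^o's formula for the martingale $F_{T-r}(\Phi_r)$, followed by \eqref{e:grad} and the Markov property, gives
\begin{equation}\label{e:fluct}
\var_{\mu_T^\psi}(F)=\int_0^T\E_\psi\big|Q_{j(T-r)}\nabla F_{T-r}(\Phi_r)\big|^2dr\le AT\,\E_{\mu_T^\psi}|\nabla F|^2 .
\end{equation}
By \eqref{e:mix}, $\var_\mu(F)=\E_{\mu_T}\var_{\mu_T^\psi}(F)+\var_{\mu_T}(F_T)$. The first term is bounded by \eqref{e:fluct}. The second is bounded by the gap inequality for $\mu_T$ and \eqref{e:grad}.
\end{proof}

\section{Hierarchical $|\varphi|^4$ model}\label{sec:phi4}

In this section $\kappa\asymp(1+\tau)^{-2}$. Until Section~\ref{sec:proof}, constants depend only on $n$ and $L$. By rotation invariance we can write
\[
v_\tau(y)=u_\tau(s),\qquad s=\tfrac12|y|^2,\qquad a_k=a_k(\tau)=u_\tau^{(k)}(0),
\]
with $u_0(s)=\nu s+gs^2$. Primes denote derivatives in $s$, and dots derivatives in $\tau$.

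\subsection{Lee--Yang property}

\begin{proposition}\label{prop:LY}
For all $\nu\in\R$, $\tau>0$ and $s\ge0$,
\begin{equation}\label{e:LY}
u''\ge0,\qquad a_3\le u'''\le0,\qquad s|u'''|\le2u'',\qquad 0\le\kappa a_4\le3(\kappa a_3^2)^{2/3}.
\end{equation}
In particular, for every $y\in\R^n$,
\begin{equation}\label{e:hess}
H:=\He v_\tau(y)=u'(s)+u''(s)\,yy^\top\ge u'(s)\ge a_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cC$ be the class of functions $ce^{-bs}\prod_{i=1}^k(1+x_is)$ with $k\geq1$ and $b,c,x_i>0$. It is closed under positive integer powers. We claim that it is also closed under Gaussian convolution in $y$.

Completing the square reduces the claim to the polynomial factor $P(s)$. On such functions $\frac12\Delta$ acts as $\cA=s\partial_s^2+\frac n2\partial_s$, so we must show that $e^{h\cA}P$ has only negative zeros for $h>0$. By Rolle's theorem, the zeros $-s_i$ of $P'$ are negative. For $\eta>0$ and $\operatorname{Im}s>0$,
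\[
\frac{P+\eta\cA P}{P'}=\frac P{P'}+\eta\Big(\frac n2+\sum_i\frac s{s+s_i}\Big)
\]
has positive imaginary part, since $P/P'$ and each $s/(s+s_i)$ do. Thus $1+\eta\cA$ preserves real zeros. It also preserves the leading term and the positivity of the coefficients. The claim follows from $e^{h\cA}P=\lim_l(1+h\cA/l)^lP$.

Suppose first that $e^{-V}\in\cC$. Each step in \eqref{e:v} consists of an integer power and a Gaussian convolution, so $e^{-v_\tau/\kappa}\in\cC$ for all $\tau$. Consequently
\[
u^{(l)}(s)=(-1)^l(l-1)!\;\kappa\sum_i\Big(\frac{x_i}{1+x_is}\Big)^l\qquad(l\ge2).
\]
This gives \eqref{e:LY}; for the last bound use $\sum x_i^4\le(\sum x_i^3)^{4/3}$.

Finally, let $\eta=\sqrt{2g/k}$. For large $k$, the function
\[
e^{-\nu s}\big(e^{-\eta s}(1+\eta s)\big)^k=\exp\Big(-\nu s-2g\int_0^s\frac{r\,dr}{1+\eta r}\Big)
\]
belongs to $\cC$, and it decreases to $e^{-\nu s-gs^2}$ as $k\to\infty$. By induction on $j$, the corresponding functions \eqref{e:v} converge boundedly. Being Gaussian convolutions, they converge together with all their derivatives. So \eqref{e:LY} passes to the limit.
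\end{proof}

\subsection{Renormalisation group flow}

In the variable $s$, equation \eqref{e:pde} reads $\dot u=\kappa(su''+\frac n2u')-s(u')^2$. With $\theta=1+n/2$, differentiation at $s=0$ gives
\[
\dot a_1=\theta\kappa a_2-a_1^2,\qquad
\dot a_2=(\theta+1)\kappa a_3-4a_1a_2,\qquad
\dot a_3=(\theta+2)\kappa a_4-6a_1a_3-6a_2^2 .
\]
Let $Z=1-\tau a_1$ and $\Sigma=\tau Z$. By \eqref{e:cov}, $\Sigma$ is the variance of $z^1$ under $\mu_\tau^0$, so $Z>0$. The usual amputation of external legs removes the terms containing $a_1$. Namely, set
\[
\nu_\tau=\frac{a_1}Z=\frac1\Sigma-\frac1\tau,\qquad G=\frac{a_2}{Z^4},\qquad\rho=-\frac{a_3Z^2}{a_2^2}\ge0 .
\]
Initially $\nu_0=\nu$, $G=2g$ and $\rho=\Sigma=0$. Using $\dot Z/Z=-a_1-\theta\kappa\Sigma GZ^2$, we find
\begin{equation}\label{e:flow1}
\dot\nu_\tau=\theta\kappa GZ^2\ge0,\qquad\dot\Sigma=Z^2(1-\theta\kappa G\Sigma^2),
\end{equation}
and, as long as $G>0$,
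\begin{align}
\frac d{d\tau}\frac1G&=\kappa Z^2\big((\theta+1)\rho-4\theta\Sigma\big),\label{e:flow2}\\
\dot\rho&=Z^2\Big(6+2\kappa G\rho\big((\theta+1)\rho-\theta\Sigma\big)-(\theta+2)\frac{\kappa a_4}{a_2^2}\Big).\label{e:flow3}
\end{align}
The system is closed by the last bound in \eqref{e:LY}, which says that $0\le\kappa a_4/a_2^2\le3(\kappa G\rho^2)^{2/3}$.

From now on $\nu>\nu_c$ and $m^2=1/\chi(\nu)$. We first identify the limit of $\nu_\tau$.

\begin{lemma}\label{lem:mass}
For $T=\tau_N$,
\begin{equation}\label{e:zero}
\var_{\mu_T}(z^1)=\chi_N+T,\qquad\Sigma_T\le\chi_N .
\end{equation}
Moreover, $\nu_\tau\uparrow m^2$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Here $\cE_T$ consists of the constant fields and $C_T^{-1}=M+Q_N/T$. The joint law of $(\varphi,\psi)$ in \eqref{e:mix} is thus proportional to $e^{-|z(\varphi)-z(\psi)|^2/(2T)}\mu(d\varphi)\,d\psi$, which gives the equality. The measure $\mu_T^0$ is $\mu$ weighted by a decreasing function of $|z|$, which gives the inequality.

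It follows that $\nu_T\ge1/\chi_N-1/T$, and this is positive for large $N$. Then $a_1(T)>0$, so \eqref{e:hess} and the Bakry--\'Emery criterion yield $\chi_N+T\le1/a_1(T)$, that is, $\nu_T\le1/\chi_N$. Let $N\to\infty$ and recall that $\nu_\tau$ is nondecreasing.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $g$ be small and set $g_\tau=(g^{-1}+\log(1+\tau))^{-1}$. For $0\le\tau\le m^{-2}$,
\begin{equation}\label{e:bounds}
\tfrac12\le Z\le2,\qquad a_2\asymp g_\tau,\qquad|a_3|\le C\tau g_\tau^2,\qquad0\le m^2-\nu_\tau\le\frac{Cg_\tau}{1+\tau}.
\end{equation}
Moreover, $\nu_c=-(n+2)(1+L^{-2})g+O(g^2)$.
\end{proposition}

\begin{proof}
Assume for now that $Z\le2$ for all $\tau\ge0$, so that $\Sigma\le2\tau$. As long as $0<G<3g$ and $\rho<1+14\tau$, we have $\kappa G(\Sigma+\rho)^2=O(g)$, and therefore
\[
\dot\Sigma=Z^2(1+O(g)),\qquad\dot\rho=Z^2(6+O(g^{2/3})).
\]
Hence $5\Sigma\le\rho\le7\Sigma\le14\tau$, and \eqref{e:flow2} gives
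\begin{equation}\label{e:G}
\frac d{d\tau}\frac1G\asymp\kappa\tau Z^3 .
\end{equation}
So $G$ decreases from $2g$ and does not reach $0$ in finite time. The provisional bounds on $G$ and $\rho$ thus hold for all $\tau$. By \eqref{e:flow1} and Lemma~\ref{lem:mass},
\begin{equation}\label{e:nu}
m^2-\nu_\tau=\theta\int_\tau^\infty\kappa GZ^2\,dr\le\frac{CG_\tau}{1+\tau},
\qquad
\frac1Z=1+\tau\nu_\tau\in[1+\tau m^2-Cg,\,1+\tau m^2].
\end{equation}
In particular $Z\le3/2$ for all $\tau$, and $Z\ge1/2$ for $\tau\le m^{-2}$. In the latter range, integrating \eqref{e:G} gives $G\asymp g_\tau$, and \eqref{e:bounds} follows.

To remove the assumption, let $I$ be the set of $\nu\in(\nu_c,\infty)$ for which it holds. Since $Z$ is continuous in $(\tau,\nu)$, the set $I$ is relatively closed. Once $\nu_\tau$ is positive it remains so, and then $Z\le1$. Thus $I$ contains all large $\nu$. If $\nu\in I$, choose $\tau'$ with $\nu_{\tau'}>0$. We showed that $Z\le3/2$, so nearby values of $\nu$ satisfy $Z\le2$ on $[0,\tau']$ and $\nu_{\tau'}>0$, and hence lie in $I$. So $I$ is also open, and $I=(\nu_c,\infty)$.

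Finally, take $\tau=0$ in the first identity of \eqref{e:nu}. In the integral, $G_r=2g+O(g^2\log(1+r))$ by \eqref{e:G}, and $Z_r^2=(1+rm^2)^{-2}(1+O(g))$. As $\nu\downarrow\nu_c$ we have $m\to0$, and $\int_0^\infty\kappa\,dr=1+L^{-2}$ gives the formula for $\nu_c$.
\end{proof}

\subsection{Derivative of the diffusion}

By \eqref{e:hess} and \eqref{e:bounds}, for $\tau\le m^{-2}$,
\begin{equation}\label{e:lower}
H\ge a_1\ge-\frac{C_1g_\tau}{1+\tau}.
\end{equation}
This already bounds $W_\tau$ by a power of $\log(2+\tau)$. The following estimate removes that loss.

\begin{proposition}\label{prop:W}
For $g$ small, $\tau\le m^{-2}$ and $y\in\R^n$, we have $\E[W_\tau^\top W_\tau]\le10$.
\end{proposition}

\begin{proof}
For a symmetric matrix function $U_\tau(y)$, write
\[
\cD U=(\partial_\tau-\cL)U+HU+UH,\qquad\cL=\tfrac12\kappa\Delta-\nabla v\cdot\nabla .
\]
By It\^o's formula, $W_r^\top U_{\tau-r}(Y_r)W_r$ has drift $-W_r^\top(\cD U)W_r$. If $U\ge0$ and $\cD U\ge0$, each of its quadratic forms is a nonnegative local supermartingale, and so $\E[W_\tau^\top U_0(Y_\tau)W_\tau]\le U_\tau(y)$. It therefore suffices to find $U$ with $\cD U\ge0$, $U_0\ge\frac12$ and $0\le U\le5$.

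Let $J=1-\tau H$. By \eqref{e:cov} and \eqref{e:hess}, $0\le J\le Z\le2$. Differentiating \eqref{e:pde} twice gives $(\partial_\tau-\cL)H=-H^2$. Hence $(\partial_\tau-\cL)J=-HJ$, and
\[
\cD(J^2)=-\kappa\tau^2\sum_i(\partial_iH)^2 .
\]
By \eqref{e:LY}, $\|\partial_iH\|\le3|y|u''+|y|^3|u'''|\le7|y|u''$. Since $u''$ is nonincreasing, $u''\le a_2$ and $su''\le u'-a_1\le H-a_1$. As $\kappa\tau^2\le1$, there is thus a constant $K$ such that
\[
\cD(J^2)\ge-Kg_\tau(H-a_1).
\]

Set $K'=4K(2C_1+1)$ and
\[
U=(1-K'g_\tau)J^2+Kg_\tau .
\]
For small $g$, we have $U_0\ge\frac12$ and $0\le U\le5$. With $\epsilon=-\dot g_\tau=g_\tau^2/(1+\tau)$, and using \eqref{e:lower} for $a_1$,
\begin{align*}
\cD U&\ge K'\epsilon J^2-Kg_\tau(H-a_1)+2Kg_\tau H-K\epsilon\\
&\ge K'\epsilon J^2+Kg_\tau H-K(C_1+1)\epsilon .
\end{align*}
The last expression is a function of $H$, so we check its sign on each eigenvalue $h$ of $H$. If $\tau h\le\frac12$, then $(1-\tau h)^2\ge\frac14$ and $g_\tau h\ge-C_1\epsilon$, and it is nonnegative by the choice of $K'$. If $\tau h>\frac12$, then $g_\tau h\ge g_\tau/(2\tau)\ge(C_1+1)\epsilon$ for small $g$, and it is again nonnegative.
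\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi4}}\label{sec:proof}

Constants may now depend on $g$. Let $t>0$ and put
\[
w=L^{-2N}N^{-1/2},\qquad\lambda=m^2+w .
\]
By \eqref{e:chi}, $\lambda$ is comparable to the right-hand side of \eqref{e:main} for $t\le t_0$. Since $\gamma_N\le1/\chi_N$, it suffices to prove
\begin{equation}\label{e:goal}
\gamma_N\ge c\lambda,\qquad\chi_N\ge c/\lambda .
\end{equation}
Let $T=\min\{m^{-2},L^{2N}\}$, so that $T\le2/\lambda$. By Propositions~\ref{prop:criterion} and~\ref{prop:W}, the first bound follows from $\gamma(\mu_T)\ge c\lambda$.

\medskip\noindent\emph{The case $m^2\ge L^{-2N}$.}
Here $T=m^{-2}$ and $\lambda\asymp m^2$. By \eqref{e:bounds}, $a_1(T)=Z\nu_T\ge m^2/4$. Since $M_T\ge0$, the bound \eqref{e:hess} and the Bakry--\'Emery criterion give $\gamma(\mu_T)\ge m^2/4$. By Lemma~\ref{lem:mass}, $1/\chi_N\le\nu_{\tau_N}+L^{-2N}\le2m^2$.

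\medskip\noindent\emph{The case $m^2<L^{-2N}$.}
Here $T=L^{2N}$, $|\Lambda|=T^2$ and $g_T\asymp1/N$. In the orthonormal coordinate $z$ on the constant fields, $\mu_T$ has density proportional to $e^{-S}$ on $\R^n$, where
\[
\nabla S(z)=p(|z|)\,z,\qquad p(R)=u_T'\big(R^2/(2T^2)\big).
\]
The function $p$ is nondecreasing. Let $\ell=\lambda^{-1/2}$. For $R\le\ell$, the argument $s=R^2/(2T^2)$ is at most $N^{1/2}/T$. Thus $s|a_3|\le CN^{-3/2}$, and \eqref{e:LY} and \eqref{e:bounds} give $u_T''(s)\asymp1/N$ for large $N$. Therefore
\[
p(R)-p(0)\asymp w^2R^2\quad(R\le\ell),\qquad
\tfrac12m^2-CwN^{-1/2}\le p(0)\le2m^2 .
\]
Since $m^2+w^2/\lambda\asymp\lambda$, it follows for large $N$ that $|p|\le C\lambda$ on $[0,\ell]$ and that $p(\ell)\ge c\lambda$.

Replacing $p$ by $\max\{p,p(\ell)\}$ changes $S$ by a function of bounded oscillation and makes its Hessian at least $c\lambda$. The Bakry--\'Emery and Holley--Stroock criteria give $\gamma(\mu_T)\ge c\lambda$. Also, $S$ has bounded oscillation on the ball of radius $\ell$, so $\mu_T(|z|\ge\ell/2)\ge c$. By \eqref{e:zero}, $\chi_N+T\ge c/\lambda$ and $\chi_N\ge\Sigma_T\ge T/2$. Hence $\chi_N\ge c/\lambda$.

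\medskip
This proves \eqref{e:goal}. For fixed $N$, both the gap inequality for a fixed test function and the bound on $\chi_N$ pass to the limit $t\downarrow0$, which covers $t=0$. The formula for $\nu_c$ is part of Proposition~\ref{prop:flow}.\qed

\section{Hierarchical Sine-Gordon and Discrete Gaussian models}\label{sec:sg}

In this section $d=2$, $n=1$ and $T=\tau_N$. Thus $C_T=M^{-1}$, $\cE_T=\{0\}$ and $\mu=\mu_T^0$. Primes now denote derivatives in $y$.

\subsection{Proof of Theorem~\ref{thm:sg}}

\begin{proposition}\label{prop:sg}
Let $\vartheta<1$ and let $v_{\tau_0}$ be smooth and $2\pi$-periodic. Then $\|v_\tau''\|_\infty\le C\vartheta^jL^{-2j}$ for $j\ge1$ and $\tau\in[\tau_{j-1},\tau_j]$.
\end{proposition}

\begin{proof}
By \eqref{e:pde}, $p=v'$ solves the Burgers equation $\dot p=\frac12\kappa p''-pp'$, and it has mean zero. Integrating over a period and using Wirtinger's inequality,
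\[
\frac d{d\tau}\int p^2=-\kappa\int(p')^2\le-\kappa\int p^2 .
\]
Since $\int_{\tau_{j-1}}^{\tau_j}\kappa\,d\tau=\sigma/\beta$ for $j\ge1$, the oscillation of $v_{\tau_j}$ is at most $Ce^{-j\sigma/(2\beta)}$.

Fix $j$. After subtracting a constant from $v$, the function $f=e^{-L^{2j}v}$ satisfies $\|f-1\|_\infty\le C\vartheta^j$ at time $\tau_{j-1}$. By time $\tau_j$ it has been convolved with a Gaussian of variance $\sigma/\beta$, so then $\|f-1\|_{C^2}\le C\vartheta^j$. A bound of the same form holds for $f^{L^2}$ and all its Gaussian convolutions, and hence for $e^{-L^{2(j+1)}v_\tau}$ with $\tau\in[\tau_j,\tau_{j+1}]$. Taking logarithms proves the claim for large $j$. The finitely many remaining scales are covered by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Since $V\in C^2$, the function $v_\tau''$ is also bounded on $[0,\tau_0]$. By Proposition~\ref{prop:sg}, $\int_0^\infty\|v_\tau''\|_\infty\,d\tau<\infty$. So $W$ in \eqref{e:sde} is bounded independently of $N$, and Proposition~\ref{prop:criterion} gives $\gamma_N\ge c/T$. By \eqref{e:cov},
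\begin{equation}\label{e:sgvar}
\chi_N=T(1-Tv_T''(0))=T(1+O(\vartheta^N)).
\end{equation}
As $1/T=\beta L^{-2N}$, this gives the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dg}}

We follow the reduction to a periodic potential used in \cite{BB20}, which originates in \cite{FS}. Define
\[
e^{-v_{\tau_0}(y)}=\sum_{k\in2\pi\Z}e^{-\beta(k-y)^2/2},\qquad
\pi_y(k)=e^{v_{\tau_0}(y)}e^{-\beta(k-y)^2/2},
\]
and continue $v_\tau$ by \eqref{e:v}. Since $C_{\tau_0}=1/\beta$, the measure $\mu$ is the mixture of the product measures $\pi_\psi=\prod_x\pi_{\psi_x}$, where the law $\tilde\mu$ of $\psi$ is the Gaussian measure of covariance $C_T-C_{\tau_0}$ weighted by $e^{-V_{\tau_0}}$.

Apply the proof of Proposition~\ref{prop:criterion} with all diffusions stopped when the scale reaches $\tau_0$. Started from $0$ at scale $T$, the process $\Phi$ then ends with law $\tilde\mu$. By Proposition~\ref{prop:sg}, the bound \eqref{e:fluct} becomes $\var_{\tilde\mu}(f)\le CT\,\E_{\tilde\mu}|\nabla f|^2$.

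Let $\bar F(\psi)=\E_{\pi_\psi}F$, and write $\var_x$ and $\cov_x$ for the variance and covariance in $\varphi_x$ under $\pi_{\psi_x}$, with the other spins fixed. By tensorisation, $\var_{\pi_\psi}(F)\le\sum_x\E_{\pi_\psi}\var_x(F)$. Moreover $\partial_x\bar F=\beta\,\E_{\pi_\psi}\cov_x(F,\varphi_x)$, and $\var_x(\varphi_x)\le C$ by Lemma~\ref{lem:single} below. Hence $|\partial_x\bar F|^2\le C\,\E_{\pi_\psi}\var_x(F)$. Using Lemma~\ref{lem:single} once more,
\[
\var_\mu(F)=\E_{\tilde\mu}\var_{\pi_\psi}(F)+\var_{\tilde\mu}(\bar F)
\le(1+CT)\sum_x\E_{\tilde\mu}\E_{\pi_\psi}\var_x(F)\le C'T\,\mathbb D(F).
\]
This is the lower bound on the gap.

The derivation of \eqref{e:cov}, and so of \eqref{e:sgvar}, is unchanged when $e^{-V(y)}dy$ is replaced by the counting measure on $2\pi\Z$. Since $\mathbb D(z)=1$, the upper bound follows.\qed

\appendix
\section{Single-spin Discrete Gaussian measure}

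For completeness we include the following standard path argument; compare \cite[Appendix~C]{BB20}.

\begin{lemma}\label{lem:single}
Uniformly in $y\in\R$, $\var_{\pi_y}(f)\le C_\beta\sum_\pm\E_{\pi_y}\big(f(k\pm2\pi)-f(k)\big)^2$.
\end{lemma}

\begin{proof}
By translation we may assume $|y|\le\pi$. Write $p_i=\pi_y(2\pi i)$ and $f_i=f(2\pi i)$. For $i\ge0$ and $l\ge1$, we have $p_{i+l}\le p_ie^{-2\pi^2\beta(2i+l-1)}$. By the Cauchy--Schwarz inequality,
\[
\sum_{k>0}p_k(f_k-f_0)^2\le\sum_{i\ge0}(f_{i+1}-f_i)^2\sum_{l\ge1}(i+l)p_{i+l}
\le C_\beta\sum_{i\ge0}p_i(f_{i+1}-f_i)^2 .
\]
The terms with $k<0$ are bounded symmetrically, and $\var_{\pi_y}(f)\le\sum_kp_k(f_k-f_0)^2$.
\end{proof}

\end{document}
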